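\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\divh}{\operatorname{div}_{H}}
\newcommand{\nablah}{\nabla_{\!H}}
\newcommand{\Deltah}{\Delta_{H}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PP}{\mathbb P}

\title[Half horizontal viscosity]{A short proof of well-posedness for the primitive equations with half horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Saal's theorem that the $3D$ primitive equations with half horizontal viscosity are locally well-posed under a Rayleigh condition. A single energy estimate for a linearized system yields both the a priori bounds and uniqueness. The proof covers every real Sobolev index $s\geq3$, with an existence time independent of $s$.
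\end{abstract}

\maketitle

\section{Introduction}

Large scale flows in the ocean and the atmosphere are modelled by the primitive equations, in which hydrostatic balance takes the place of the vertical momentum equation. Let $G=(\mathbb R/2\mathbb Z)^2$ and $\Omega=G\times(-h,h)$, so that all functions on $\Omega$ are periodic in the horizontal variables $x,y$. The unknowns are the pressure $p$ and the velocity $u=(v,w)$, with horizontal part $v=(v_1,v_2)$. They satisfy
\begin{equation}\label{eq:pe}
\begin{aligned}
\partial_tv+v\cdot\nablah v+w\partial_zv-Av+\nablah p&=0&&\text{in }(0,T)\times\Omega,\\
\partial_zp=0,\qquad \divh v+\partial_zw&=0&&\text{in }(0,T)\times\Omega,\\
w(z=\pm h)=0,\qquad v(t=0)&=v_0,
\end{aligned}
\end{equation}
where the index $H$ refers to $x,y$ and $A$ is the viscous operator. Recovering $w$ from $v$ costs one horizontal derivative, and the theory depends on whether $A$ makes up for this loss.

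For full viscosity, with suitable boundary conditions for $v$, the theory goes back to Lions, Temam and Wang \cite{LTW}, and global strong solutions were obtained by Cao and Titi \cite{CT}. The horizontal Laplacian $A=\Deltah$ still gives global well-posedness, by work of Cao, Li and Titi \cite{CLT}; see also Hussein, Saal and Wrona \cite{HSW}. For $A=0$ the problem is ill-posed in Sobolev spaces, see Han-Kwan and Nguyen \cite{HN}. In two dimensions convexity of the velocity profile, known as the Rayleigh condition, restores stability. This was exploited by Brenier \cite{Br} and Grenier \cite{Gr}, and Masmoudi and Wong \cite{MW} built an $H^s$ theory on it.

Saal \cite{Saal} studied the intermediate case
\[
A=A_\perp=\begin{pmatrix}\partial_{yy}&0\\0&\partial_{xx}\end{pmatrix}.
\]
The inviscid difficulty is still present here: if $v$ does not depend on $y$, then $v_1$ solves the two-dimensional problem with $A=0$. The main result of \cite{Saal} is the following.

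\begin{theorem}[Saal]\label{th:main}
Let $s\geq3$. Assume that $v_0,\partial_zv_0\in H^s(\Omega)$, that $\int_{-h}^h\divh v_0\dd z=0$, and that $\partial_{zz}v_{01}$ and $\partial_{zz}v_{02}$ vanish nowhere. Then, for some $T>0$, problem \eqref{eq:pe} with $A=A_\perp$ has exactly one strong solution such that, for all $\kappa\in(0,1)$,
\begin{gather*}
v,\ \partial_zv\in L^\infty((0,T),H^s(\Omega))\cap C^0([0,T],H^{s-\kappa}(\Omega)),\\
\partial_yv_1,\ \partial_xv_2,\ \partial_y\partial_zv_1,\ \partial_x\partial_zv_2\in L^2((0,T),H^s(\Omega)).
\end{gather*}
\end{theorem}

As in \cite[Section 5]{Saal}, the last hypothesis is understood up to the boundary, that is, $1/\eta\leq|\partial_{zz}v_{0i}|\leq\eta$ for some $\eta>1$.

The only proof we know of is the original one. It develops a linear existence theory, solves the horizontally viscous problem by iteration, computes a weighted energy term by term, and preserves the Rayleigh condition by space-time embeddings of Bessel potential spaces. We keep its framework. This consists of the weight $1/|\partial_{zz}v_i|$ from \cite{MW}, the separation of the vertical mean from \cite{CT}, and, from \cite{Saal} itself, the added viscosity, the use of Agmon's inequality for the weight, and the cancellations in \eqref{eq:omega} and \eqref{eq:cancel}. Four changes shorten the argument.

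\begin{enumerate}
\item We measure the dissipation on the quotient of the unknown by $|\partial_{zz}v_i|$. All derivatives of the weight then combine into one bounded function. The identity used for this is a case of the general relative entropy identity of Michel, Mischler and Perthame \cite{MMP}.
\item On the vertical mean $A_\perp$ controls the full gradient, so the coupling term needs no special treatment.
\item We prove the weighted estimate once, for a linearized system, and apply it both to a solution and to the difference of two solutions. In both cases the critical remainder is handled by one anisotropic product inequality, of the kind used by Cao and Wu \cite{CW}.
\item Regular approximate solutions on a fixed time interval come from one Galerkin scheme. It uses Temam's basis \cite{Te} and a scalar factor in front of the nonlinearity, as in Caraballo, Real and Kloeden \cite{CRK}. Hu and Lin \cite{HL} combine such a factor with horizontal viscosity for the $2D$ stochastic hydrostatic Euler equations.
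\end{enumerate}

The argument in \cite{Saal} is written for integer $s$ and concentrates on existence. We include the proof of uniqueness, and we obtain non-integer $s$ at the end by nonlinear interpolation in the manner of Tartar \cite{Ta}. No result on the primitive equations is used. The other two theorems of \cite{Saal}, which concern other operators $A$, are not our subject.

Section~\ref{sec:not} contains the notation, two lemmas and the equations for the vertical mean and the vertical derivative. The energy estimate is proved in Section~\ref{sec:lin}, the approximate solutions are constructed in Section~\ref{sec:visc}, and Theorem~\ref{th:main} follows in Section~\ref{sec:half}.

\section{Notation and basic lemmas}\label{sec:not}

We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$, and we regard functions on $G$ as functions on $\Omega$. For integer $k$ the space $H^k=H^k(\Omega)$ carries the scalar product $\sum_{|\alpha|\leq k}\langle\partial^\alpha f,\partial^\alpha g\rangle$. We abbreviate $L^p((0,T),Y)$ by $L^pY$, and similarly for other spaces in time. Constants $c$ depend only on $h$ and the orders of differentiation. We put $\partial_1=\partial_x$ and $\partial_2=\partial_y$. \emph{Throughout, $\{i,j\}=\{1,2\}$, and repeated indices are not summed.} Thus $(A_\perp v)_i=\partial_j^2v_i$.

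Let $\overline f=\frac1{2h}\int_{-h}^hf\dd z$ and, for $s\geq0$,
\[
X^s=\{f\in H^s:\partial_zf\in H^s\},\qquad \norm f_s^2=\norm{\overline f}_{H^s}^2+\norm{\partial_zf}_{H^s}^2 .
\]
Integration in $z$ is bounded on $H^s$. Hence $\norm f_s$ is equivalent to $\norm f_{H^s}+\norm{\partial_zf}_{H^s}$, and $f\mapsto(\overline f,\partial_zf)$ identifies $X^s$ with $H^s(G)\times H^s(\Omega)$. The spaces $X^s$ therefore have the density, compactness and interpolation properties of the Sobolev scale \cite{Tr}. In particular,
\begin{equation}\label{eq:interp}
\norm f_k\norm f_l\leq c\norm f_{k'}\norm f_{l'}\qquad\text{if }k,l\in[k',l']\text{ and }k+l=k'+l'.
\end{equation}
We use Agmon's inequality $\norm f_{L^\infty}\leq c\norm f^{1/4}\norm f_{H^2}^{3/4}$ and, for $k\geq1$ and $|\alpha|\leq k$, Moser's inequalities (see \cite[Appendix]{KM})
\begin{align}
\norm{fg}_{H^k}&\leq c\big(\norm f_{L^\infty}\norm g_{H^k}+\norm f_{H^k}\norm g_{L^\infty}\big),\label{eq:prod}\\
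\norm{[\partial^\alpha,f]g}&\leq c\big(\norm{\nabla f}_{L^\infty}\norm g_{H^{k-1}}+\norm f_{H^k}\norm g_{L^\infty}\big),\label{eq:comm}
\end{align}
where $[\partial^\alpha,f]g=\partial^\alpha(fg)-f\partial^\alpha g$.

The first lemma estimates a product against a function that has one horizontal derivative. Set $[\varphi]_j=\norm\varphi+\norm{\partial_j\varphi}$.

\begin{lemma}\label{le:triple}
For $j=1,2$ we have
\[
|\langle fg,\varphi\rangle|\leq c\norm f_0\norm g_{H^1}[\varphi]_j\qquad\text{and}\qquad|\langle fg,\varphi\rangle|\leq c\norm f_1\norm g\,[\varphi]_j .
\]
\end{lemma}

\begin{proof}
By symmetry let $j=2$. Denote by $f_*(x,z)$ and $g_*(x,z)$ the $L^2$ norms of $f$ and $g$ with respect to $y$. The one-dimensional embedding $H^1\subset L^\infty$, applied to $\varphi$ in $y$, gives $|\langle fg,\varphi\rangle|\leq c\norm{f_*g_*}_{L^2}[\varphi]_j$. The same embedding in $x$ and in $z$, for functions with values in a Hilbert space, gives
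\begin{align*}
\norm{f_*g_*}_{L^2}&\leq\norm{f_*}_{L^\infty_zL^2_x}\norm{g_*}_{L^2_zL^\infty_x}\leq c\norm f_0\norm g_{H^1},\\
\norm{f_*g_*}_{L^2}&\leq\norm{f_*}_{L^\infty}\norm g\leq c\sup_z\norm{f(\cdot,z)}_{H^1(G)}\norm g\leq c\norm f_1\norm g.\qedhere
\end{align*}
\end{proof}

The second lemma is the relative entropy identity.

\begin{lemma}\label{le:weight}
Let $L=\partial_t+b\cdot\nabla-\nu_1\partial_1^2-\nu_2\partial_2^2$, where $\nu_1,\nu_2\geq0$ are constants and $b\in L^\infty H^2$ satisfies $\operatorname{div}b=0$ and $b_3(z=\pm h)=0$. Let $f,\rho\in L^\infty H^2\cap W^{1,\infty}L^2$ with $\inf\rho>0$, and put $\varphi=f/\rho$. Then
\[
\ddt\int_\Omega\frac{f^2}\rho+2\sum_{l=1}^2\nu_l\int_\Omega\rho\,(\partial_l\varphi)^2=2\langle Lf,\varphi\rangle-\langle L\rho,\varphi^2\rangle .
\]
\end{lemma}

\begin{proof}
The functions $f$, $\rho$ and $\varphi$ are bounded, and $\partial(f^2/\rho)=2\varphi\,\partial f-\varphi^2\partial\rho$ for every first order derivative $\partial$. So on the right-hand side $\partial_t$ contributes $\ddt\int_\Omega f^2/\rho$, and $b\cdot\nabla$ contributes $\int_\Omega b\cdot\nabla(f^2/\rho)=0$. Finally,
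\[
-2\langle\partial_l^2f,\varphi\rangle+\langle\partial_l^2\rho,\varphi^2\rangle=2\langle\partial_lf-\varphi\,\partial_l\rho,\partial_l\varphi\rangle=2\langle\rho\,\partial_l\varphi,\partial_l\varphi\rangle.\qedhere
\]
\end{proof}

We now rewrite the equations. With a horizontal field $v$ we always associate $w=-\int_{-h}^z\divh v$, $u=(v,w)$ and $\omega=\partial_zv$. In the same way $V$ determines $U=(V,W)$. Then $\operatorname{div}u=0$ and
\begin{equation}\label{eq:u}
\norm u_k\leq c\norm v_{k+1},\qquad\norm u_{H^k}\leq c\big(\norm v_{H^k}+\norm{\nablah v}_{H^k}\big).
\end{equation}
A subscript $\sigma$ on a space indicates the constraint $\divh\overline v=0$, which is equivalent to $w(z=\pm h)=0$. The orthogonal projection onto $L^2_\sigma$ is $\PP v=v-\nablah\Deltah^{-1}\divh\overline v$, and its kernel consists of the gradients $\nablah p$ with $p\in H^1(G)$. Since $\PP$ commutes with $\partial_1,\partial_2$ and $\partial_z\PP v=\partial_zv$, it is also orthogonal in $H^k$ and in $X^k$.

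For $\varepsilon\in[0,1]$ and a measurable function $\theta=\theta(t)\in[0,1]$ we consider
\begin{equation}\label{eq:reg}
\partial_tv=\PP(A_\varepsilon v-\theta\,u\cdot\nabla v),\qquad(A_\varepsilon v)_i=\partial_j^2v_i+\varepsilon\partial_i^2v_i .
\end{equation}
The problem in Theorem~\ref{th:main} is the case $\varepsilon=0$, $\theta=1$, the pressure being given by $\nablah p=(1-\PP)(A_\perp v-u\cdot\nabla v)$. By a \emph{solution} we mean one in $L^\infty X^3_\sigma$. As $H^2\subset X^1$ and $H^2$ is an algebra, every solution satisfies
\begin{equation}\label{eq:dt}
\norm{\partial_tv}_1\leq c\big(\norm v_3+\norm v_3^2\big).
\end{equation}
Put $L_i=\partial_t+\theta\,u\cdot\nabla-\partial_j^2-\varepsilon\partial_i^2$. The vertical mean and the vertical derivative of \eqref{eq:reg} are
\begin{align}
\partial_t\overline v&=\PP\big(A_\varepsilon\overline v-\theta\divh\overline{v\otimes v}\big),\label{eq:mean}\\
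L_i\omega_i&=\theta(\omega_i\divh v-\omega\cdot\nablah v_i)=\theta(\omega_i\partial_jv_j-\omega_j\partial_jv_i).\label{eq:omega}
\end{align}
The terms $\omega_i\partial_iv_i$ have cancelled, and only the viscous direction $\partial_j$ is left. Differentiating once more, we find
\[
L_i\partial_z\omega_i=\theta\big(\partial_z(\omega_i\partial_jv_j-\omega_j\partial_jv_i)-\omega\cdot\nablah\omega_i+\partial_z\omega_i\divh v\big).
\]
At most one derivative falls on each of $v,\omega\in H^3\subset W^{1,\infty}$. Hence
\begin{equation}\label{eq:Lrho}
\norm{L_i\partial_z\omega_i}_{L^\infty}\leq c\norm v_3^2 .
\end{equation}

\section{An estimate for a linearized equation}\label{sec:lin}

In this section $v$ is a solution of \eqref{eq:reg} which, for some $M>0$ and $\eta>1$, satisfies
\begin{equation}\label{eq:B}
\norm{v(t)}_3\leq M,\qquad\frac1{2\eta}\leq\rho_i:=|\partial_z\omega_i|\leq2\eta\qquad(0\leq t\leq T,\ i=1,2).
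\end{equation}
By \eqref{eq:dt} and Agmon's inequality,
\begin{equation}\label{eq:holder}
\norm{\partial_z\omega(t)-\partial_z\omega(t')}_{L^\infty}\leq c(M+M^2)|t-t'|^{1/4}.
\end{equation}
So $\partial_z\omega_i$ is continuous on $[0,T]\times\overline\Omega$, and $\rho_i=\pm\partial_z\omega_i$ with a constant sign. With $d_i=(\partial_j,\sqrt\varepsilon\,\partial_i)$ we define, for integers $k\geq0$,
\[
E_k(V)=\norm{\overline V}_{H^k}^2+\sum_{i=1}^2\sum_{|\alpha|\leq k}\int_\Omega\frac{(\partial^\alpha\partial_zV_i)^2}{\rho_i},\qquad D_k(V)^2=\sum_{i=1}^2\norm{d_iV_i}_k^2 .
\]
Then $\frac1{2\eta}\norm V_k^2\leq E_k(V)\leq2\eta\norm V_k^2$. We consider fields $V$ whose derivatives solve the linearization of \eqref{eq:mean} and \eqref{eq:omega} at $v$, up to remainders $K$ and $R_{i,\alpha}$:
\begin{align}
\partial_t\overline V&=\PP\big(A_\varepsilon\overline V+\divh K\big),\label{eq:lin1}\\
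L_i\partial^\alpha\partial_zV_i&=\theta\big(\omega_i\partial_j\partial^\alpha V_j-\omega_j\partial_j\partial^\alpha V_i-\partial^\alpha U\cdot\nabla\omega_i+R_{i,\alpha}\big).\label{eq:lin2}
\end{align}

\begin{proposition}\label{pr:energy}
Let $V\in L^\infty X_\sigma^{k+2}\cap W^{1,\infty}X^k$ satisfy \eqref{eq:lin1} and \eqref{eq:lin2} for $i=1,2$ and $|\alpha|\leq k$. Assume that, for almost every $t$,
\begin{equation}\label{eq:rem}
\norm K_{H^k}\leq\Lambda\norm V_k,\qquad|\langle R_{i,\alpha},\varphi\rangle|\leq\Lambda\norm V_k[\varphi]_j\quad\text{for all }\varphi\in H^1.
\end{equation}
Then, with a constant $C$ depending only on $h,k,M,\eta,\Lambda$,
\begin{equation}\label{eq:energy}
\ddt E_k(V)+\frac1CD_k(V)^2\leq C\big(1+D_3(v)^{3/2}\big)E_k(V).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The barotropic mode.} Since $\divh\overline V=0$, we have
\[
\norm{\nablah\overline V}_{H^k}=\norm{\partial_1\overline V_2-\partial_2\overline V_1}_{H^k}\leq2D_k(V).
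\]
Testing \eqref{eq:lin1} with $\overline V$ in $H^k$ therefore gives
\begin{equation}\label{eq:bar}
\ddt\norm{\overline V}_{H^k}^2+2\sum_{i=1}^2\norm{d_i\overline V_i}_{H^k}^2\leq2\norm K_{H^k}\norm{\nablah\overline V}_{H^k}\leq C\norm V_kD_k(V).
\end{equation}

\emph{The baroclinic mode.} Let $f=\partial^\alpha\partial_zV_i$ and $\varphi=f/\rho_i$, so that $\norm\varphi\leq2\eta\norm V_k$. We test \eqref{eq:lin2} with $\varphi$, and in the first two terms on the right we integrate $\partial_j$ by parts. Since $\norm\omega_{W^{1,\infty}}\leq cM$, these two terms, the term $\partial^\alpha V\cdot\nablah\omega_i$ and the remainder contribute at most $C\norm V_k[\varphi]_j$. There remains, up to the factor $-\theta$,
\[
\langle\partial^\alpha W\,\partial_z\omega_i,\varphi\rangle=\pm\langle\partial^\alpha W,\partial_z\partial^\alpha V_i\rangle .
\]
If $\partial^\alpha$ contains $\partial_z$, this is bounded by $c\norm V_k^2$, because $\partial_zW=-\divh V$. Otherwise $\partial^\alpha W$ vanishes at $z=\pm h$, and
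\begin{equation}\label{eq:cancel}
\langle\partial^\alpha W,\partial_z\partial^\alpha V_i\rangle=\langle\partial_i\partial^\alpha V_i+\partial_j\partial^\alpha V_j,\partial^\alpha V_i\rangle=-\langle\partial^\alpha V_j,\partial_j\partial^\alpha V_i\rangle
\end{equation}
is bounded by $c\norm V_kD_k(V)$. Now Lemma~\ref{le:weight} for $L_i$ and $\rho_i$, together with \eqref{eq:Lrho}, yields
\begin{equation}\label{eq:clin}
\ddt\int_\Omega\frac{f^2}{\rho_i}+\frac1\eta\norm{d_i\varphi}^2\leq C\norm V_k\big(\norm V_k+\norm{d_i\varphi}+D_k(V)\big).
\end{equation}
By Young's inequality, half of the dissipation absorbs $\norm{d_i\varphi}$ on the right. To use the other half, write $d_if=\rho_i\,d_i\varphi+\varphi\,d_i\rho_i$. Agmon's inequality gives $\norm{d_i\rho_i}_{L^\infty}\leq cM^{1/4}D_3(v)^{3/4}$, and so
\[
\norm{d_if}^2\leq8\eta^2\norm{d_i\varphi}^2+CD_3(v)^{3/2}\norm V_k^2 .
\]
We insert this in \eqref{eq:clin}, sum over $i$ and $\alpha$, and add \eqref{eq:bar}. The result is
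\[
\ddt E_k(V)+\frac1{16\eta^3}D_k(V)^2\leq C\big(1+D_3(v)^{3/2}\big)\norm V_k^2+C\norm V_kD_k(V),
\]
and Young's inequality gives \eqref{eq:energy}.
\end{proof}

\section{Approximate solutions with horizontal viscosity}\label{sec:visc}

The constant in \eqref{eq:energy} does not depend on $\varepsilon$ or $\theta$. We choose $\theta$ so that regular solutions exist on a fixed time interval.

\begin{proposition}\label{pr:approx}
Let $\varepsilon\in(0,1]$, let $N\geq5$ be an integer and $v_0\in H^N_\sigma$. Then \eqref{eq:reg} with
\[
\theta(t)=\big(1+\varepsilon\norm{u(t)}_{H^3}\big)^{-1}
\]
has a solution $v\in C^0([0,1],H^{N-1}_\sigma)\cap C^1([0,1],H^{N-3})$ with $v(0)=v_0$.
\end{proposition}

\begin{proof}
The embedding $H^N_\sigma\subset L^2_\sigma$ is dense and compact. By the spectral theorem $L^2_\sigma$ has an orthonormal basis $(\Phi_n)\subset H^N_\sigma$ with
\[
\langle\Phi_n,\psi\rangle_{H^N}=\lambda_n\langle\Phi_n,\psi\rangle\quad\text{for all }\psi\in H^N_\sigma,\qquad\lambda_n\to\infty.
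\]
The identity extends to all $\psi\in H^N$, as $\PP$ is orthogonal for both scalar products. Hence the $L^2$-orthogonal projection $P_n$ onto the span of $\Phi_1,\dots,\Phi_n$ is also orthogonal in $H^N$. Moreover $\Phi_n\in C^\infty(\overline\Omega)$. Indeed, its horizontal Fourier modes are eigenfunctions for the same $\lambda_n$, so only finitely many are nonzero, and each of them solves a linear ordinary differential equation in $z$ with constant coefficients.

In the range of $P_n$ we solve the locally Lipschitz system
\[
\partial_tv^n=P_n(A_\varepsilon v^n-\theta^nu^n\cdot\nabla v^n),\qquad\theta^n=\big(1+\varepsilon\norm{u^n}_{H^3}\big)^{-1},\qquad v^n(0)=P_nv_0,
\]
and we test it with $v^n$ in $H^N$. Since $\langle u^n\cdot\nabla\partial^\alpha v^n,\partial^\alpha v^n\rangle=0$, we get from \eqref{eq:comm} and \eqref{eq:u}
\begin{align*}
\frac12\ddt\norm{v^n}_{H^N}^2+\varepsilon\norm{\nablah v^n}_{H^N}^2&\leq c\,\theta^n\norm{u^n}_{H^3}\norm{u^n}_{H^N}\norm{v^n}_{H^N}\\
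&\leq\frac c\varepsilon\big(\norm{v^n}_{H^N}+\norm{\nablah v^n}_{H^N}\big)\norm{v^n}_{H^N}.
\end{align*}
Thus $\ddt\norm{v^n}_{H^N}^2\leq c\varepsilon^{-3}\norm{v^n}_{H^N}^2$. So $v^n$ exists on $[0,1]$ and is bounded in $H^N$ uniformly in $n$, and then $\partial_tv^n$ is bounded in $L^2$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^0([0,1],H^{N-1})$. Along it $\theta^n$ converges uniformly, and $A_\varepsilon v^n-\theta^nu^n\cdot\nabla v^n$ converges in $C^0([0,1],H^{N-3})$. Since $P_n\to\PP$ strongly in $L^2$, the limit is the required solution.
\end{proof}

\section{Half horizontal viscosity}\label{sec:half}

We first check that Proposition~\ref{pr:energy} applies to a solution and to the difference of two solutions. Then we let $\varepsilon\to0$.

\subsection*{Estimates for the remainders}

\begin{lemma}\label{le:rem}
Let $v$ be a solution of \eqref{eq:reg} satisfying \eqref{eq:B}. The hypotheses of Proposition~\ref{pr:energy} hold with $\Lambda=cM$ in each of the following cases.
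\begin{itemize}
\item[a)] $k\geq3$ and $V=v$, provided that $v\in L^\infty X^{k+2}\cap W^{1,\infty}X^k$.
\item[b)] $k=0$ and $V=v-v'$, where $\varepsilon=0$, $\theta=1$, and $v'$ is any solution with $\norm{v'(t)}_3\leq M$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Here $K=-\theta\,\overline{v\otimes v}$, which is estimated by \eqref{eq:prod}. By \eqref{eq:omega} we can take $R_{i,0}=u\cdot\nabla\omega_i$ and, for $\alpha\neq0$,
\[
R_{i,\alpha}=[\partial^\alpha,\omega_i]\partial_jv_j-[\partial^\alpha,\omega_j]\partial_jv_i-\sum_{0<\beta<\alpha}\binom\alpha\beta\,\partial^\beta u\cdot\nabla\partial^{\alpha-\beta}\omega_i .
\]
The $L^2$ norm of $R_{i,0}$ is at most $cM\norm v_k$, and by \eqref{eq:comm} the same holds for the two commutators. In the sum put $l=|\beta|$. By Lemma~\ref{le:triple} and \eqref{eq:u}, the pairing of a summand with $\varphi$ is bounded by $c[\varphi]_j$ times
\begin{align*}
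\norm{\partial^\beta u}_1\norm\omega_{H^k}&\leq c\norm v_3\norm v_k&&\text{if }l=1,\\
\norm{\partial^\beta u}_0\norm\omega_{H^{k+2-l}}\leq c\norm v_{l+1}\norm v_{k+2-l}&\leq c\norm v_3\norm v_k&&\text{if }2\leq l\leq k-1.
\end{align*}
The last step is \eqref{eq:interp}.

b) By \eqref{eq:dt}, $V$ has the required regularity. Subtracting the equations \eqref{eq:mean} and \eqref{eq:omega} for $v'$ from those for $v$, we obtain $K=\overline{v'\otimes v'-v\otimes v}$ and
\[
R_{i,0}=\partial_zV_i\,\partial_jv_j'-\partial_zV_j\,\partial_jv_i'+U\cdot\nabla\partial_zV_i .
\]
The $L^2$ norms of $K$ and of the first two terms are at most $cM\norm V_0$. For the third term, Lemma~\ref{le:triple}, \eqref{eq:u} and \eqref{eq:interp} give
\[
|\langle U\cdot\nabla\partial_zV_i,\varphi\rangle|\leq c\norm V_1\norm V_2[\varphi]_j\leq c\norm V_3\norm V_0[\varphi]_j\leq cM\norm V_0[\varphi]_j.\qedhere
\]
\end{proof}

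\subsection*{Local existence and uniqueness}

For $r>0$ and $\eta>1$ consider the open subset
\[
\mathcal U=\Big\{v_0\in X^3_\sigma:\ \norm{v_0}_3<r,\ \ \frac2{3\eta}<|\partial_{zz}v_{0i}|<\frac{3\eta}2\ \text{ on }\overline\Omega\text{ for }i=1,2\Big\}
\]
of $X^3_\sigma$. Every initial value admitted in Theorem~\ref{th:main} lies in such a set, so that theorem is contained in the following one.

\begin{theorem}\label{th:precise}
There is a time $T=T(h,r,\eta)>0$ such that, for every $v_0\in\mathcal U$, problem \eqref{eq:pe} with $A=A_\perp$ has exactly one solution $v\in L^\infty((0,T),X^3_\sigma)$. It satisfies \eqref{eq:B} with $M=4\eta r$. If $v_0\in X^s$ for a real number $s\geq3$, then for all $\kappa\in(0,1)$
\[
v\in L^\infty((0,T),X^s)\cap C^0([0,T],X^{s-\kappa}),\qquad\partial_yv_1,\ \partial_xv_2\in L^2((0,T),X^s).
\]
\end{theorem}

\begin{proof}
Unless stated otherwise, constants $C$ depend only on $h,r,\eta$, and constants $C_k$ also on $k$.

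\emph{Uniform bounds.} Let $k\geq3$ be an integer and $v_0\in\mathcal U\cap X^k$. Approximating $v_0$ by smooth functions and applying $\PP$, we find $v_0^\varepsilon\in\mathcal U\cap H^{k+4}$ with $v_0^\varepsilon\to v_0$ in $X^k$ as $\varepsilon\to0$. Proposition~\ref{pr:approx} with $N=k+4$ provides solutions $v^\varepsilon\in C^0([0,1],X^{k+2})\cap C^1([0,1],X^k)$ with these initial values.

Let $T_\varepsilon\in(0,1]$ be the largest time up to which $v^\varepsilon$ satisfies \eqref{eq:B} with $M=4\eta r$. By Lemma~\ref{le:rem}\,a), estimate \eqref{eq:energy} holds on $[0,T_\varepsilon]$ for $V=v=v^\varepsilon$, at the orders $3$ and $k$. At order $3$ we have $E_3(v^\varepsilon)\leq2\eta M^2$, so Young's inequality gives $\ddt E_3(v^\varepsilon)+C^{-1}D_3(v^\varepsilon)^2\leq C$. Hence, for $t\leq T_\varepsilon$,
\begin{equation}\label{eq:low}
\norm{v^\varepsilon(t)}_3^2\leq(2\eta r)^2+Ct,\qquad\int_0^tD_3(v^\varepsilon)^2\dd t'\leq C.
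\end{equation}
Choose $T\leq1$ so small that $CT\leq(2\eta r)^2$ and that the right-hand side of \eqref{eq:holder} is at most $\frac1{6\eta}$ for $|t-t'|\leq T$. Then all inequalities in \eqref{eq:B} are strict for $t\leq\min\{T,T_\varepsilon\}$, and continuity forces $T_\varepsilon\geq T$. At order $k$, Gronwall's lemma and \eqref{eq:low} now give
\begin{equation}\label{eq:high}
\sup_{[0,T]}\norm{v^\varepsilon}_k^2+\int_0^TD_k(v^\varepsilon)^2\dd t\leq C_k\norm{v^\varepsilon(0)}_k^2 .
\end{equation}

\emph{Existence.} By \eqref{eq:high}, \eqref{eq:dt} and the Arzel\`a--Ascoli theorem, $v^\varepsilon$ converges along a sequence $\varepsilon\to0$ to some $v$ in $C^0([0,T],X^{k-\kappa})$, for all $\kappa\in(0,1)$. In particular $\partial_{zz}v^\varepsilon$ converges uniformly, while $u^\varepsilon\cdot\nabla v^\varepsilon\to u\cdot\nabla v$ and $A_\varepsilon v^\varepsilon\to A_\perp v$ in $C^0([0,T],L^2)$. By \eqref{eq:u} and \eqref{eq:low},
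\[
0\leq1-\theta^\varepsilon\leq\varepsilon\norm{u^\varepsilon}_{H^3}\leq c\sqrt\varepsilon\,\big(M+D_3(v^\varepsilon)\big)\longrightarrow0\quad\text{in }L^2(0,T).
\]
Thus $v$ solves \eqref{eq:reg} with $\varepsilon=0$, $\theta=1$ and $v(0)=v_0$. From now on $D_k$ is taken with $\varepsilon=0$, that is, $D_k(V)^2=\norm{\partial_yV_1}_k^2+\norm{\partial_xV_2}_k^2$. By weak lower semicontinuity $v$ satisfies \eqref{eq:B}, \eqref{eq:low} and \eqref{eq:high}, so it has the asserted regularity for $s=k$.

\emph{Uniqueness.} Let $v'$ be any solution on $[0,T]$. We apply Lemma~\ref{le:rem}\,b), after enlarging $M$ if necessary. Then \eqref{eq:energy}, \eqref{eq:low} and Gronwall's lemma give
\begin{equation}\label{eq:lip}
\sup_{[0,T]}\norm{v-v'}_0^2+\int_0^TD_0(v-v')^2\dd t\leq C\norm{v(0)-v'(0)}_0^2,
\end{equation}
where $C$ depends also on an upper bound for $\norm{v'}_{L^\infty X^3}$. This proves uniqueness, and with it the theorem for integer $s$. For two solutions with initial values in $\mathcal U$, the constant in \eqref{eq:lip} depends only on $h,r,\eta$.

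\emph{Non-integer $s$.} Let $v_0\in\mathcal U\cap X^s$ with $s>3$, let $v$ be its solution, and fix an integer $k>s$. We use that $X^s$ is the real interpolation space $(X^0,X^k)_{s/k,2}$, see \cite{Tr}. This means that, for any fixed $n_0$, the quantity $\norm g_s^2$ is equivalent to
\begin{equation}\label{eq:K}
\norm g_0^2+\inf_{(g_n)\subset X^k}\ \sum_{n\geq n_0}\big(4^{ns}\norm{g-g_n}_0^2+4^{n(s-k)}\norm{g_n}_k^2\big).
\end{equation}
So there are $a_n\in X^k$ for which $\gamma_n=4^{ns}\norm{v_0-a_n}_0^2+4^{n(s-k)}\norm{a_n}_k^2$ is summable. After applying $\PP$ we may assume $a_n\in X^k_\sigma$. Interpolation between $X^0$ and $X^k$ gives $\norm{a_{n+1}-a_n}_3=O(2^{n(3-s)})$. Hence $a_n\to v_0$ in $X^3$, and $a_n\in\mathcal U$ from some index $n_0$ on. By \eqref{eq:lip} and \eqref{eq:high}, the solutions $v^n$ with initial values $a_n$ satisfy
\begin{align*}
\sup_{[0,T]}\big(4^{ns}\norm{v-v^n}_0^2+4^{n(s-k)}\norm{v^n}_k^2\big)&\leq C_k\gamma_n,\\
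\int_0^T\big(4^{ns}D_0(v-v^n)^2+4^{n(s-k)}D_k(v^n)^2\big)\dd t&\leq C_k\gamma_n .
\end{align*}
We sum over $n\geq n_0$ and use \eqref{eq:K} for $g=v(t)$ and for $g=\partial_jv_i(t)$. This shows $v\in L^\infty X^s$ and $\partial_jv_i\in L^2X^s$. Finally, $v$ is Lipschitz continuous with values in $X^1$ by \eqref{eq:dt}, and so it is continuous with values in $X^{s-\kappa}$ by interpolation.
\end{proof}

\end{document}
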